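\documentclass[11pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Sharp bounds for generating minimally transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$, we determine the largest number of generators needed by a minimally transitive permutation group of degree $n$. We also show that Tracey's bound \cite{Tracey} can be roughly halved unless the group has an explicit metabelian quotient, and that the number of generators of each such group is determined to within one by conditions at the individual primes.
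\end{abstract}

\section{Introduction}
A finite permutation group $G$ is \emph{minimally transitive} if its only transitive subgroup is $G$ itself. We study the least size $d(G)$ of a generating set of such a group, and we write $D(n)$ for the maximum of $d(G)$ over the minimally transitive groups of degree $n$. Let $n(p)$ be the exponent of the prime $p$ in $n$, and let $\omega(n)$ and $\mu(n)$ be, respectively, the sum and the maximum of these exponents.

Shepperd and Wiegold \cite{ShepWie} showed that $D(n)\le\omega(n)$, and Pyber \cite{Pyber} asked whether $D(n)\le\mu(n)+1$. After partial results of Lucchini \cite{LucMin}, this was proved by Tracey \cite{Tracey}. As far as we know, his bound has not been improved since (see \cite{XiaZheng} for a recent account). Our first result gives the exact value.

\begin{Theorem}\label{Exact}
Let $n>1$. Then $D(n)=\mu(n)+1$ if
\begin{enumerate}[(a)]
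\item $\gcd(n,p-1)>1$ for some prime $p$ with $n(p)=\mu(n)$; or
\item $n$ is squarefree and composite.
\end{enumerate}
In all other cases, $D(n)=\mu(n)$.
\end{Theorem}

This is a consequence of a structural result. For a prime $p$, an integer $k\ge1$ and a divisor $e$ of $p-1$, let $E(p,k,e):=\F_p^k\rtimes C_e$, where $C_e\le\F_p^{\times}$ acts by scalars. Then $d(E(p,k,e))$ is $k$ if $e=1$, and $k+1$ otherwise. These groups are the only obstruction to a bound of about $\mu(n)/2$.

\begin{Theorem}\label{Half}
Let $G$ be minimally transitive of degree $n>1$. Then either
$$d(G)\le\frac{\mu(n)+3}{2},$$
or $G$ has a quotient $E\cong E(p,k,e)$ with $k\le n(p)$ and $d(E)=d(G)$.
\end{Theorem}

In particular, if $n$ is not squarefree, then $d(G)=\mu(n)+1$ precisely when $G$ maps onto some $E(p,\mu(n),e)$ with $e>1$.

A bound in terms of the degree may still be far from the truth for a given group. Our third result is accurate to within one for every group. Let $G$ be transitive and let $p$ be a prime. Call a subgroup $K\le G$ \emph{$p$-covering} if $\alpha^P\subseteq\alpha^K$ for some point $\alpha$ and some Sylow $p$-subgroup $P$ of $G$. Let $\delta(G)$ be the least integer $\delta$ such that, for every prime $p$, some $p$-covering subgroup can be generated by $\delta$ elements.

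\begin{Theorem}\label{Local}
If $G$ is minimally transitive, then $\delta(G)\le d(G)\le\delta(G)+1$.
\end{Theorem}

It is elementary that $\delta(G)\le\mu(n)$ (Lemma \ref{Basic}), so Theorem \ref{Local} contains Tracey's theorem. It also extends a second line of work. A regular group is minimally transitive, and its $p$-covering subgroups are those of index prime to $p$. So the regular case says that a finite group with a family of $d$-generator subgroups whose indices have no common divisor is $(d+1)$-generated. This is due to Guralnick \cite{Gur} and Lucchini \cite{LucSyl} when the subgroups are Sylow subgroups, and to Kov\'acs and Sim \cite{KovSim} for soluble groups. In general, Lucchini \cite{LucCop} obtained $d+2$, and Sater \cite{Sater} recently obtained $d+1$, solving Problem 21.87 of the Kourovka Notebook. We do not use these results. In a nonregular group a $p$-covering subgroup need not contain a Sylow $p$-subgroup, and this is the main difficulty in Theorem \ref{Local}.

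As in \cite{LucMin}, \cite{Tracey} and \cite{Sater}, we reduce to the crown-based powers of Dalla Volta and Lucchini, and as in the last two papers we use a probability estimate of Detomi and Lucchini. This material is recalled in Section 2. Section 3 contains the counting arguments needed when the socle is nonabelian. Section 4 treats the cohomology needed when it is abelian; the key step there is Proposition \ref{Cocycle}. The theorems are proved in Section 5. In Section 6 we show that Theorems \ref{Half} and \ref{Local} are best possible. Several of the results that we quote depend on the classification of finite simple groups. All groups are finite, and act on the right.

\section{Crown-based powers}
Throughout, $L$ denotes a group having exactly one minimal normal subgroup $N$, where $N$ is required to have a complement if it is abelian. The \emph{crown-based power} $L_k$ consists of the elements of $L^k$ whose coordinates are all congruent modulo $N$. We write $B:=N^k\trianglelefteq L_k$, and $\pi_i:L_k\to L$ for the $i$th projection, which is surjective.

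\begin{Theorem}[{\bf\cite{DVLuc}, Theorem 1.4, and \cite{LucMen}}]\label{Crown}
Let $m\ge2$, and let $G$ be a group with $d(G)>m$. Then $G$ has a quotient of the form $L_k$ with $d(L)\le m<d(L_k)$.
\end{Theorem}

Indeed, a smallest quotient of $G$ which needs more than $m$ generators is a crown-based power $L_k$ with $k\ge2$, and $L$ is a proper quotient of it. We need lower bounds for $k$ in this situation. The first is the combination of known results used in \cite{Tracey}.

\begin{Lemma}\label{NonabCrown}
Suppose that $N\cong S^t$, with $S$ nonabelian simple, and that $d(L)\le m<d(L_k)$. Then
$$k>\frac{|N|^{m-1}}{2t|\Out(S)|}.$$
\end{Lemma}
\begin{proof}
Let $P_{L,N}(m)$ be the proportion of generating $m$-tuples of $L$ among the $m$-tuples which generate $L$ modulo $N$, and let $C:=C_{\Aut(N)}(L/N)$. By \cite[Theorem 2.7]{DVLuc}, the hypothesis gives $k>P_{L,N}(m)|N|^m/|C|$. By \cite[Theorem 1.1]{DetLuc}, $P_{L,N}(m)\ge1/2$ whenever $m\ge d(L)$. Finally, $C/N\le\Out(S)\wr S_t$ centralises a subgroup which is transitive on the $t$ coordinates. So its image in $S_t$ is semiregular, and its elements in the base group are determined by their first coordinates. Hence $|C|\le t|N||\Out(S)|$.
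\end{proof}

When $N$ is abelian we write $V$ for $N$. Then $L=V\rtimes H$ and $L_k=B\rtimes H$, where $V$ is a faithful irreducible $\F_pH$-module for some prime $p$. We fix the notation
$$F:=\End_H(V),\qquad |F|=p^f,\qquad r:=\dim_FV,\qquad s:=\dim_FH^1(H,V).$$
Cocycles satisfy $\gamma(xy)=\gamma(x)y+\gamma(y)$, so the zeros of a cocycle form a subgroup. If $H\ne1$, then the space $Z^1(H,V)$ of cocycles has dimension $r+s$ over $F$. Also, $\Hom_H(B,V)\cong F^k$, and the maximal submodules of $B$ are the kernels of its nonzero elements. The next lemma is standard (compare \cite[Theorem 2.7]{DVLuc}).

\begin{Lemma}\label{AbCrown}
Suppose that $N$ is abelian, $H\ne1$, and $d(L)\le m<d(L_k)$. Then $k\ge r(m-1)-s+1$.
\end{Lemma}
\begin{proof}
Let $h_1,\dots,h_m$ generate $H$. Evaluation at these elements identifies $Z^1(H,V)$ with a subspace $Z$ of $V^m$ of codimension $r(m-1)-s$. If the lemma fails, we may choose $u_1,\dots,u_k\in V^m$ which are $F$-independent modulo $Z$. Put $b_j:=(u_{1j},\dots,u_{kj})\in B$. As $d(L_k)>m$, the elements $h_jb_j$ lie in a maximal subgroup $M$ of $L_k$. Since $MB=L_k$, the group $U:=M\cap B$ is a maximal submodule of $B$, and so is the kernel of a nonzero map $(v_i)\mapsto\sum\lambda_iv_i$ with $\lambda_i\in F$. Now $M/U$ is a complement to $V$ in $L_k/U\cong V\rtimes H$. This means that $\sum\lambda_iu_i\in Z$, a contradiction.
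\end{proof}

\section{Class sizes in finite simple groups}
For a group $X$, let $\pi(X)$ be the set of primes dividing $|X|$, and let $\eta(X)$ be the sum of the reciprocals of the sizes of the conjugacy classes of $X$. Thus
$$\eta(X)=\frac{1}{|X|^2}\sum_{x\in X}|C_X(x)|^2\ge1,\qquad \eta(X^t)=\eta(X)^t.$$
In this section $N\cong S^t$, where $S$ is nonabelian simple, and $w:=|\pi(S)|\ge3$. The relevance of $\eta$ is that it limits the orders of the subgroups of $L_k$ with few generators, independently of $k$.

\begin{Lemma}\label{Order}
Let $d\ge1$, and let $K$ be a $d$-generator subgroup of $L_k$. Then $|K|\le|L|^u$, where $u:=\eta(N)|N|^{d-1}$.
\end{Lemma}
\begin{proof}
If $d=1$, then $|K|$ divides the exponent of $L$, and we are done. So let $d\ge2$, and write $K=\langle g_1,\dots,g_d\rangle$. The $k$ tuples $(\pi_i(g_1),\dots,\pi_i(g_d))$ all lie in the set $N\pi_1(g_1)\times\dots\times N\pi_1(g_d)$, on which $N$ acts by conjugation. An element $x\in N$ centralises either $0$ or $|C_N(x)|$ elements of any coset of $N$. So the number of orbits is at most
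$$\frac1{|N|}\sum_{x\in N}|C_N(x)|^d\le|N|^{d-3}\sum_{x\in N}|C_N(x)|^2=u.$$
If the $i$th and $j$th tuples lie in the same orbit, then $\pi_i$ and $\pi_j$ have the same kernel on $K$. Hence $K$ embeds in a direct product of at most $u$ copies of $L$.
\end{proof}

\begin{Lemma}\label{Simple}
We have $2w\,\eta(S)\,|\Out(S)|\log_5|\Aut(S)|\le|S|$.
\end{Lemma}
\begin{proof}
Let $\Lambda$ be the left hand side, put $x:=|S|$, and assume first that $x\ge10^4$. We use two known bounds: $S$ has at most $x^{0.41}$ conjugacy classes \cite{FulGur}, and $|\Out(S)|\le\log_2x$ (see \cite{Kohl}; this can also be checked from the order formulae in \cite{Atlas}). Since $S$ acts faithfully on each nontrivial class, such a class has size at least $\max\pi(S)\ge2w-1\ge5w/3$. Also $w\le\log_2x\le\frac25x^{0.41}$. Hence $w\eta(S)\le w+\frac35x^{0.41}\le x^{0.41}$, and
$$\frac{\Lambda}{x}\le\frac{2\log_2x\cdot\log_5(x\log_2x)}{x^{0.59}}.$$
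The right hand side is decreasing for $x\ge10^4$, and is less than $195/229$ at $x=10^4$.

If $S=A_5$, then $\eta(S)=77/60$ and $\Lambda<47$. The other simple groups of order less than $10^4$ are $A_7$, $L_3(3)$, $U_3(3)$, $M_{11}$, and $L_2(q)$ for $7\le q\le27$. By \cite{Atlas}, each has $w\le4$, $|\Out(S)|\le6$, at most $17$ classes, and no nontrivial class of size less than $21$. So $\eta(S)<2$ and $\Lambda<16|\Out(S)|\log_5|\Aut(S)|$. For $L_2(7)$, $L_2(9)$ and $L_2(8)$, of orders $168$, $360$ and $504$, this gives $\Lambda<116$, $290$ and $219$, respectively. For the remaining groups, $\Lambda<96\log_5(60000)<660\le|S|$.
\end{proof}

\begin{Proposition}\label{LargeK}
If $d(L)\le m<d(L_k)$, then $k>w\,\eta(N)|N|^{m-2}\log_5|L|$.
\end{Proposition}
\begin{proof}
We have $|L|\le t!\,|\Aut(S)|^t\le|\Aut(S)|^{t^2}$ and $t^3\le8^{t-1}$. Lemma \ref{Simple} shows in particular that $8\eta(S)\le|S|$. Applying that lemma again,
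$$2t|\Out(S)|\cdot w\,\eta(N)\log_5|L|\le t^3\eta(S)^{t-1}|S|\le(8\eta(S))^{t-1}|S|\le|N|.$$
The result now follows from Lemma \ref{NonabCrown}.
\end{proof}

\section{Cocycles of irreducible linear groups}
In this section $H\ne1$, and $V$, $F$, $f$, $r$ and $s$ are as in Section 2. If $1\ne X\trianglelefteq H$, then $C_V(X)=0$, so the inflation-restriction sequence shows that
\begin{equation}\label{Res}
\text{the restriction map }H^1(H,V)\to H^1(X,V)\text{ is injective.}
\end{equation}
We quote two theorems. For simple groups, the second is due to Guralnick and Kantor \cite{GurKan}.

\begin{Theorem}[{\bf\cite{GurHof}}]\label{GH}
The first cohomology group of a faithful irreducible module for a finite group has at most half the dimension of the module. Thus $s\le r/2$.
\end{Theorem}

\begin{Theorem}[{\bf\cite{BGH}, Theorem 1}]\label{Spread}
If every proper quotient of the finite group $X$ is cyclic, then for each $1\ne g\in X$ there exists $x\in X$ with $X=\langle g,x\rangle$.
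\end{Theorem}

\begin{Lemma}\label{SmallH1}
If $fr\ge2$, then $fs\le fr-2$.
\end{Lemma}
\begin{proof}
For $fr\ge3$ this follows from Theorem \ref{GH}. If $fr=2$, then $H$ is an irreducible subgroup of $GL_2(p)$. Either $H$ is a $p'$-group, or it contains two Sylow $p$-subgroups of $GL_2(p)$, and hence contains $SL_2(p)$. In both cases $H$ has a nontrivial normal $p'$-subgroup, so $s=0$ by \eqref{Res}.
\end{proof}

Restriction to a subgroup of index prime to $p$ is injective on cohomology. The following result will serve as a substitute for this fact when the subgroup is only $p$-covering.

\begin{Proposition}\label{Cocycle}
Let $1\ne g\in H$, and put $Z_g:=\{\gamma\in Z^1(H,V):\gamma(g)=0\}$. Then $\dim_FZ_g\le r$.
\end{Proposition}
\begin{proof}
We may assume that $s>0$, since $\dim_FZ^1(H,V)=r+s$. Replacing $g$ by a power can only enlarge $Z_g$, so we may also assume that $g$ has prime order. Let $T$ be a minimal normal subgroup of $H$. By Clifford's theorem, $V$ is semisimple as a module for any normal subgroup of $T$.

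First, we claim that $C:=C_H(T)$ is trivial. If not, then $C_V(C)=0$, so $\theta:v\mapsto(vc-v)_{c\in C}$ is an injective $T$-homomorphism from $V$ to $V^{|C|}$. By semisimplicity, $\theta$ has a left inverse which is a $T$-homomorphism. Let $\gamma\in Z^1(H,V)$. For $x\in T$ and $c\in C$, the equation $\gamma(xc)=\gamma(cx)$ reads
$$\gamma(x)c-\gamma(x)=\gamma(c)x-\gamma(c).$$
So $\theta\circ\gamma|_T$ is a coboundary, and hence so is $\gamma|_T$. Now \eqref{Res} gives $s=0$, a contradiction. This proves the claim. Thus $T=S_1\times\dots\times S_t$, where the $S_i$ are nonabelian simple and conjugate in $H$, and we may assume that $g$ does not centralise $S_1$.

Next, we claim that any $\gamma\in Z^1(H,V)$ which vanishes on $S_1$ is a coboundary. Consider the affine action $v*x:=vx+\gamma(x)$ of $H$ on $V$. A subgroup has a fixed point in this action if and only if $\gamma$ restricts to a coboundary on it. As $S_1$ has a fixed point, so does each $S_i$. Suppose that $Y:=S_1\cdots S_i$ has a fixed point, where $i<t$. Its fixed points form a coset of $C_V(Y)$, and $V=C_V(Y)\oplus[V,Y]$, so each coset of $[V,Y]$ contains exactly one of them. The group $S_{i+1}$ permutes both the cosets of $[V,Y]$ and the fixed points of $Y$. Having a fixed point, it stabilises one of these cosets, and so it fixes the fixed point of $Y$ in that coset. By induction $T$ has a fixed point, and the claim follows from \eqref{Res}.

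Now let $T_0$ be the product of the $\langle g\rangle$-conjugates of $S_1$, and put $X:=T_0\langle g\rangle$. Then $T_0$ is a minimal normal subgroup of $X$, of index $1$ or a prime. We show that $X=\langle g,x\rangle$ for some $x\in T_0$. If $C_X(T_0)=1$, then every proper quotient of $X$ is cyclic. So Theorem \ref{Spread} provides a suitable $x\in X$, and we multiply it by a power of $g$ to move it into $T_0$. Otherwise $X=T_0\times C_X(T_0)$, where the second factor has prime order. Then $T_0=S_1$, and $g=yz$ with $1\ne y\in T_0$ and $z$ central in $X$. By Theorem \ref{Spread}, $T_0=\langle y,x\rangle$ for some $x$. The derived subgroup of $\langle g,x\rangle$ is then $T_0$, so again $X=\langle g,x\rangle$.

Finally, consider the $F$-linear map $Z_g\to V$, $\gamma\mapsto\gamma(x)$. Any cocycle induces a homomorphism from the perfect group $T_0$ to $V/[V,T_0]$, so the image of our map lies in $[V,T_0]$. An element of the kernel vanishes on $X\ge T_0$. By the second claim, it is the coboundary of a vector, and this vector must lie in $C_V(T_0)$. Hence
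$$\dim_FZ_g\le\dim_F[V,T_0]+\dim_FC_V(T_0)=r,$$
as required.
\end{proof}

\section{The proofs of Theorems \ref{Exact}, \ref{Half} and \ref{Local}}
It is convenient to allow unfaithful actions. We say that $G$ acts \emph{minimally transitively} on $\Omega$ if $G$ is transitive and no proper subgroup of $G$ is. The definitions of $p$-covering subgroups and of $\delta(G)$ are unchanged. We begin with two lemmas.

\begin{Lemma}\label{Basic}
Let $G$ act minimally transitively on a set $\Omega$ of size $n$.
\begin{enumerate}[(i)]
\item If $R\trianglelefteq G$, then $G/R$ acts minimally transitively on the set of $R$-orbits. The degree of this action divides $n$, and $\delta(G/R)\le\delta(G)$.
\item Every $p$-covering subgroup has order at least $p^{n(p)}$.
\item Some $p$-covering subgroup can be generated by $n(p)$ elements.
\end{enumerate}
\end{Lemma}
\begin{proof}
The $R$-orbits all have the same size, and a subgroup which contains $R$ and permutes them transitively is transitive on $\Omega$. Also, the image in $G/R$ of a $p$-covering subgroup is $p$-covering. This proves (i).

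Let $P$ be a Sylow $p$-subgroup of $G$. Each orbit length $|P:P_\alpha|$ is divisible by $p^{n(p)}$, which gives (ii). For (iii), choose $P$ to contain a Sylow $p$-subgroup of $G_\alpha$. Then there is a chain $P_\alpha=P_0<P_1<\dots<P_{n(p)}=P$, with each term normal of index $p$ in the next. If $x_i\in P_i\setminus P_{i-1}$, then $P=P_\alpha\langle x_1\rangle\cdots\langle x_{n(p)}\rangle$, so the $x_i$ generate a subgroup which is transitive on $\alpha^P$.
\end{proof}

Part (i) of the next lemma sharpens the inequality $c\ge k$ used in \cite{LucMin} and \cite{Tracey}.

\begin{Lemma}\label{Orbit}
Let $L_k$ act minimally transitively on $\Omega$, and let $b$ be the size of a $B$-orbit, so that $b$ divides $|\Omega|$.
\begin{enumerate}[(i)]
\item If $N$ is abelian, then $b=p^c$, where $c\ge f(k-1)+1\ge k$.
\item If $N$ is nonabelian, then $b\ge5^k$ and $\omega(b)\ge k$.
\end{enumerate}
\end{Lemma}
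\begin{proof}
Let $A$ be the stabiliser in $B$ of a point, so that $b=|B:A|$. By minimal transitivity, $AM\ne L_k$ for every proper subgroup $M$ of $L_k$.

Suppose that $N$ is abelian, and let $U$ be a maximal submodule of $B$. Taking $M=UH$, we see that $A+U\ne B$. So some nonzero $\F_p$-linear functional on $B$ vanishes on both $A$ and $U$. Distinct maximal submodules give distinct functionals, since their sum is $B$. There are $p^c-1$ nonzero functionals vanishing on $A$, so
$$p^c-1\ge\frac{|F|^k-1}{|F|-1}\ge p^{f(k-1)}.$$
This proves (i).

Suppose that $N$ is nonabelian, and let $Y$ be the normaliser in $L$ of a nontrivial Sylow subgroup of $N$. Then $Y\ne L=NY$. Taking $M=\pi_i^{-1}(Y)$, we see that $\pi_i(A)\ne N$. As $N$ is perfect and $S_4$ is soluble, it follows that $|N:\pi_i(A)|\ge5$. Since $A\le\prod_i\pi_i(A)$, the product of these $k$ indices divides $b$, and (ii) follows.
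\end{proof}

\begin{proof}[Proof of Theorem \ref{Half}]
Assume that $d(G)>(\mu(n)+3)/2$, and put $m:=d(G)-1$. Then $m\ge2$ and
\begin{equation}\label{MuSmall}
\mu(n)\le2m-2.
\end{equation}
By Theorem \ref{Crown}, $G$ has a quotient $L_k$ with $d(L)\le m$ and $d(L_k)=d(G)$. By Lemma \ref{Basic}(i), $L_k$ acts minimally transitively on a set whose size divides $n$. So the integer $b$ of Lemma \ref{Orbit} divides $n$.

Suppose that $N\cong S^t$ is nonabelian, and let $w=|\pi(S)|$. Every prime divisor of $b$ lies in $\pi(S)$, so $k\le\omega(b)\le w\mu(n)$. However, $\log_5|L|>2$, so Proposition \ref{LargeK} gives $k>2w|N|^{m-2}\ge2w(m-1)$. This contradicts \eqref{MuSmall}.

Thus $N=V$ is abelian, of order $p^{fr}$. If $fr\ge2$, then $H\ne1$, and
\begin{align*}
n(p)&\ge f(k-1)+1&&\text{(by Lemma \ref{Orbit})}\\
&\ge fr(m-1)-fs+1&&\text{(by Lemma \ref{AbCrown})}\\
&\ge fr(m-2)+3&&\text{(by Lemma \ref{SmallH1})}\\
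&\ge2m-1,
\end{align*}
again contrary to \eqref{MuSmall}. Hence $|V|=p$, so $L_k\cong E(p,k,|H|)$. Finally, $k\le n(p)$ by Lemma \ref{Orbit}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exact}]
Write $\mu=\mu(n)$. We first prove the lower bounds. Every group of order $n$ is minimally transitive in its regular action, so $\prod_pC_p^{n(p)}$ shows that $D(n)\ge\mu$. In case (a), let $q$ be a prime dividing $\gcd(n,p-1)$. The direct product of $E(p,\mu,q)$ and a cyclic group of order $n/(p^\mu q)$ shows that $D(n)\ge\mu+1$.

In case (b), let $p$ and $q$ be distinct primes dividing $n$, and let $W$ be a nontrivial irreducible $\F_pC_q$-module. The nonabelian group $G:=(W\rtimes C_q)\times C_{n/(pq)}$ acts faithfully on the $n$ cosets of a hyperplane of $W$. A transitive subgroup $X$ has order divisible by $n$. Since $W$ is a normal Sylow $p$-subgroup of index $n/p$, we get $XW=G$ and $X\cap W\ne1$. Irreducibility now gives $X=G$. So $D(n)\ge2=\mu+1$.

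For the upper bounds, let $G$ be minimally transitive of degree $n$. Theorem \ref{Half} gives $d(G)\le\mu+1$; assume that equality holds. If $n$ is prime, then $G$ contains an $n$-cycle and is therefore cyclic, a contradiction. So if $\mu=1$, then (b) holds. If $\mu\ge2$, then $\mu+1>(\mu+3)/2$, so $G$ has a quotient $E(p,k,e)$ which needs $\mu+1$ generators, with $k\le n(p)\le\mu$. This forces $k=n(p)=\mu$ and $e>1$. Let $q$ be a prime dividing $e$, and hence $p-1$. Then $C_q$ is a quotient of $G$. Its only minimally transitive action is the regular one, so $q$ divides $n$ by Lemma \ref{Basic}(i). Thus (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Local}]
The lower bound holds because $G$ is $p$-covering for every $p$. For the upper bound we may assume that $G\ne1$, so that $\delta:=\delta(G)\ge1$ by Lemma \ref{Basic}(ii). Suppose that $d(G)>m:=\delta+1$. By Theorem \ref{Crown} and Lemma \ref{Basic}(i), there is a group $L_k$, with $d(L)\le m<d(L_k)$, which acts minimally transitively on a set $\Omega$ and has a $\delta$-generator $p$-covering subgroup $K_p$ for every prime $p$. Let $b$ be as in Lemma \ref{Orbit}. By Lemma \ref{Basic}(ii), the $p$-part of $b$ is at most $|K_p|$.

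Suppose that $N\cong S^t$ is nonabelian. Put $w=|\pi(S)|$ and $u=\eta(N)|N|^{\delta-1}$. Lemmas \ref{Orbit}(ii) and \ref{Order} give
$$5^k\le b\le\prod_{p\in\pi(S)}|K_p|\le|L|^{wu}.$$
Hence $k\le w\,\eta(N)|N|^{m-2}\log_5|L|$, contrary to Proposition \ref{LargeK}.

So $N=V$ is an elementary abelian $p$-group; write $K:=K_p$. If $H=1$, then $k=d(L_k)>\delta$. If $H\ne1$, then Lemma \ref{AbCrown} gives
\begin{equation}\label{KLarge}
k\ge r\delta-s+1,
\end{equation}
and as $s\le r-1$ by Theorem \ref{GH}, we again have $k>\delta$. By Lemma \ref{Orbit}(i), $|K|\ge b\ge p^k>p^\delta$. Therefore the $\delta$-generator group $K$ is not contained in the elementary abelian group $B$. In particular $H\ne1$, and the image of $K$ in $H$ contains some $g\ne1$.

Regard $V$ as an $L_k$-module on which $B$ acts trivially. For $\gamma\in Z^1(H,V)$ and $\phi\in\Hom_H(B,V)$, the map
$$\Gamma_{\gamma,\phi}:hy\mapsto\gamma(h)+\phi(y)\qquad(h\in H,\ y\in B)$$
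is a cocycle of $L_k$. These cocycles form an $F$-space of dimension $r+s+k$. Vanishing at $\delta$ generators of $K$ imposes at most $r\delta$ linear conditions. So by \eqref{KLarge}, those which vanish on $K$ form a subspace of dimension at least $r+1$. If $\Gamma_{\gamma,0}$ vanishes on $K$, then $\gamma\in Z_g$, and $\dim_FZ_g\le r$ by Proposition \ref{Cocycle}. Hence some $\Gamma=\Gamma_{\gamma,\phi}$ with $\phi\ne0$ vanishes on $K$.

Let $M$ be the subgroup of zeros of $\Gamma$. Then $K\le M\ne L_k$. Since $V$ is irreducible, $\phi$ is surjective, so $M$ meets every coset of $B$; that is, $L_k=BM$. Choose a point $\alpha$ and a Sylow $p$-subgroup $P$ of $L_k$ with $\alpha^P\subseteq\alpha^K$. As $B\le P$,
$$\Omega=\alpha^{BM}\subseteq\alpha^{PM}\subseteq\alpha^{KM}=\alpha^M.$$
So $M$ is a proper transitive subgroup, which is the final contradiction.
\end{proof}

\section{Examples}
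Both values allowed by Theorem \ref{Local} occur: the regular groups $E(p,k,e)$ all have $\delta(G)=k$, and they need $k$ or $k+1$ generators according as $e=1$ or $e>1$. Our first example shows that the threshold in Theorem \ref{Half} is optimal for every value of $\mu(n)$.

\begin{Example}
Let $k\ge1$ and $G:=\F_4^k\rtimes\F_4^\times$. Any $k$ elements of $G$ which are not all translations preserve a proper affine subspace of $\F_4^k$, so $d(G)=k+1$. The only quotient of $G$ of the form $E(p,j,e)$ is $C_3$. In particular $G$ has no subgroup of index $2$, so its action on the cosets of a subgroup of order $1$ or $2$ is minimally transitive. These actions are faithful, with $\mu(n)=2k$ and $\mu(n)=2k-1$ respectively. In both cases $d(G)=\lfloor(\mu(n)+3)/2\rfloor$.
\end{Example}

Every transitive group of degree $n$ has a transitive subgroup generated by $D(n)$ elements. One might hope, similarly, that every transitive group $G$ has a transitive subgroup generated by $\delta(G)+1$ elements. This is false, and no function of $\delta(G)$ would suffice, so minimal transitivity cannot be dropped from Theorem \ref{Local} even in this weaker sense.

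\begin{Example}
Let $\ell$ be a prime and $X:=C_\ell^\ell$. For the subgroups $W$ of index $\ell$ in $X$, choose distinct primes $p_W\ne\ell$, and let $Y_W$ be the permutation module $\F_{p_W}[X/W]$. Put $Y:=\prod_WY_W$, and let $G:=Y\rtimes X$ act affinely on $Y$. The Sylow $\ell$-subgroup $X$ fixes a point, so the trivial subgroup is $\ell$-covering. The Sylow subgroup $Y_W$ lies in the subgroup generated by a standard basis vector of $Y_W$ and an element of $X\setminus W$. Hence $\delta(G)\le2$.

Now let $T\le G$ be transitive. If $TY=G$, then $T$ maps onto $X$. Otherwise $T\le YW$ for some $W$. Then $T$ acts transitively, by translations, on the quotient $Y_W$ of $Y$, and so maps onto $C_{p_W}^\ell$. In both cases $d(T)\ge\ell$.
\end{Example}

\end{document}
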